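\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\mathrm{Var}_\mu}
\newcommand{\Capa}{\mathrm{Cap}_\mu}
\newcommand{\Ipsi}{{\mathcal I}_\psi}

\begin{document}

\title[A SHORT PROOF...]{A SHORT PROOF OF THE CAPACITY CRITERION FOR
CONVERGENCE IN TOTAL VARIATION.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux and Guillin proved that a capacity-measure condition implies an
$\Ipsi$-inequality, and thereby the exponential convergence of a diffusion in
total variation. We give a shorter proof, which needs no decomposition into
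slices: the capacity of a level set of the density is tested against the
truncated entropy integrand, and the result is integrated over the level. We
also prove their converse theorem and the equivalence with $F$-Sobolev
inequalities, from first principles and under fewer assumptions.

\medskip

\noindent{\sc R\'esum\'e.} Cattiaux et Guillin ont montr\'e qu'une condition
capacit\'e-mesure entra\^ine une in\'egalit\'e $\Ipsi$, et donc la convergence
exponentielle d'une diffusion en variation totale. Nous en donnons une preuve
plus courte, sans d\'ecoupage en tranches. Nous d\'emontrons aussi leur
r\'eciproque et l'\'equivalence avec les in\'egalit\'es $F$-Sobolev, de
mani\`ere autonome et sous des hypoth\`eses plus faibles.
\end{abstract}

\maketitle

\section{\bf Introduction, framework and a first reduction.}

Let $(X_t)$ be a diffusion process with generator $L$, semi-group $P_t$ and
invariant probability measure $\mu$, not necessarily reversible. If $X_0$ has
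density $h$ with respect to $\mu$, then $X_t$ has density $P_t^*h$, and its
total variation distance to equilibrium is $\|P_t^*h-1\|_{\LL^1(\mu)}$.

Suppose that all we know about $h$ is that $\int\eta(h)\,d\mu<+\infty$ for some
superlinear function $\eta$. The main result of Cattiaux and Guillin \cite{CG}
is a condition on the capacities of sets which makes this distance decay
exponentially. Our purpose is to prove it more simply.

\subsection{\bf From an entropy inequality to total variation.}

The framework is that of \cite{CG}. We write $\Gamma(f)=L(f^2)-2fLf$ for the
carr\'e du champ, and $\D$ for the domain of the Dirichlet form
$\E(f)=\int\Gamma(f)\,d\mu$. It contains the constants. The diffusion property
enters through two standard rules of calculus (see \cite{BGL,BH}).

First, if $f\in\D$ and $\chi$ is Lipschitz and piecewise $C^1$, then
$\chi(f)\in\D$ and
\[
\Gamma(\chi(f))=\chi'(f)^2\,\Gamma(f).
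\]
Corners of $\chi$ do not matter, since $\Gamma(f)=0$ almost everywhere on each
set $\{f=c\}$. Second, if $h$ is a bounded probability density in the
$\LL^2$-domain of $L^*$ and $\psi$ is $C^2$, then $P_t^*h\in\D$ and
\begin{equation}\label{dissip}
\frac{d}{dt}\int\psi(P_t^*h)\,d\mu
=-\frac12\int\psi''(P_t^*h)\,\Gamma(P_t^*h)\,d\mu .
\end{equation}
A Poincar\'e inequality with constant $C_P$ means that $\Var(f)\le C_P\,\E(f)$
for all $f\in\D$.

Throughout, $\eta$ satisfies the following hypothesis.
\begin{itemize}
\item[$(H_\eta)$] $\eta$ is non-negative and $C^2$ on $\R^+$, and
$\eta(u)/u\to+\infty$ as $u\to+\infty$. For some $b>0$, on $(b,+\infty)$, $\eta$
is non-decreasing and $\eta''$ is positive and non-increasing.
\end{itemize}
As in \cite{CG}, we fix $a>\max(2,b)$ and define a $C^2$ convex function $\psi$
by
\begin{equation}\label{defpsi}
\psi(u)=\tfrac12(u^2-u)\ \text{ on }[0,a],\qquad
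\psi''(u)=\eta''(u)/\eta''(a)\ \text{ on }[a,+\infty).
\end{equation}
Then $\psi(0)=\psi(1)=0$, $\psi(2)=1$, and $\psi''$ is positive and
non-increasing. On $[a,+\infty)$ both $\psi$ and $\eta$ are positive and
$\psi-\eta/\eta''(a)$ is affine. As $\eta$ is superlinear, there is a constant
$c$ with
\begin{equation}\label{compare}
\eta(u)/c\le\psi(u)\le c\,\eta(u)\qquad(u\ge a).
\end{equation}
Since $\psi'$ is concave and $\psi'(1)>0$, we have
$\psi(u)=\int_1^u\psi'\ge\frac12(u-1)\psi'(u)$ for $u\geq1$, whence
\begin{equation}\label{growth}
u\,\psi'(u)\le4\,\psi(u)\qquad(u\ge2).
\end{equation}

Set $I_\psi(h)=\int\psi(h)\,d\mu$. The \emph{$\Ipsi$-inequality} with constant
$C_\psi$ states that, for all probability densities $h\in\D$,
\begin{equation}\label{Ipsi}
I_\psi(h)\le C_\psi\int\psi''(h)\,\Gamma(h)\,d\mu .
\end{equation}
Its use is the classical one.

\begin{lemma}\label{lemdecay}
If \eqref{Ipsi} holds, then for every probability density $h$ and all $t\ge0$,
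\[
\tfrac18\,\|P_t^*h-1\|^2_{\LL^1(\mu)}\le I_\psi(P_t^*h)
\le e^{-t/2C_\psi}\,I_\psi(h).
\]
\end{lemma}

\begin{proof}
The function $\Psi(u)=\psi(u)-\frac12(u-1)$ is non-negative and equals
$\frac12(u-1)^2$ on $[0,a]$. The first inequality follows, since for any density
$g$,
\[
\Big(\int|g-1|\,d\mu\Big)^2=4\Big(\int(1-g)_+\,d\mu\Big)^2
\le8\int\Psi(g)\,d\mu=8\,I_\psi(g).
\]
The second is Gronwall's lemma when \eqref{dissip} applies to $h$. For a general
$h$, replace $h$ on $\{h>n\}$ by its mean over that set and apply
$n\int_0^{1/n}P_s^*\,ds$. This gives densities $h_n\to h$ in $\LL^1(\mu)$ to
which \eqref{dissip} applies, and $I_\psi(h_n)\le I_\psi(h)$ by Jensen's
inequality. Fatou's lemma concludes.
\end{proof}

\subsection{\bf About this note.}

The use of capacities to prove Sobolev-type inequalities is due to Maz'ya
\cite{Maz}. Barthe and Roberto \cite{BR} adapted it to probability measures, and
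Barthe, Cattiaux and Roberto \cite{BCR1,BCR3} applied it to $F$-Sobolev
inequalities. See also \cite{Mil} for a survey and \cite{SS} for Markov chains.
Inequalities of the form \eqref{Ipsi} are obtained from curvature conditions in
\cite{Cha,BG}. Their characterization by capacities is the content of Theorems
3.2 and 3.13 of \cite{CG} (we use the numbering of the arXiv version). We know
of no other proof of these two theorems.

Section \ref{secdirect} proves the first and main one, the sufficient condition.
In \cite{CG} the set $\{h>a\}$ is cut into slices
$\{a\rho^{k}<h\le a\rho^{k+1}\}$. The entropy of each slice is compared with the
energy of the preceding one, and the first slice needs an argument of its own.
Here we test the capacity of $\{h>u\}$ against $(\psi(h\wedge u)-1)_+$, suitably
normalized. The integral over $u$ then reduces to $\int d\Phi/\Phi^2$, with
$\Phi=\psi-1$. Thus the slices, the summation and the exceptional first slice
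all disappear. We keep from \cite{CG} the idea of applying the Poincar\'e
inequality to $h\wedge a$.

Section \ref{secconverse} proves the second theorem, which contains the converse
and the link with $F$-Sobolev inequalities. The proof in \cite{CG} introduces an
Orlicz-type gauge, and adapts or quotes Theorems 20 and 22 of \cite{BCR1} and
Lemma 17 of \cite{BCR3}. Ours uses none of these, and drops three of the
hypotheses. Its Step 2 is a variant of the truncation argument of \cite{BCLS}
and \cite{BCR1}, in which one well-chosen level suffices.

\section{\bf The capacity-measure condition is sufficient.}\label{secdirect}

For $\mu(A)<1/2$, let
\[
\Capa(A)=\inf\big\{\E(f)\ ;\ f\in\D,\ \one_A\le f\le\one_\Omega
\text{ for some $\Omega$ with }\mu(\Omega)\le1/2\big\}.
\]
We consider lower bounds of the form
\begin{equation}\label{cap}
\mu(A)\,F(1/\mu(A))\le\Capa(A).
\end{equation}

\subsection{\bf Choosing the test function.}

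\begin{lemma}\label{lemkey}
Let $R>2$. Let $F$ be positive and non-decreasing on $[R,+\infty)$, and assume
\eqref{cap} whenever $0<\mu(A)<1/R$. Let $\Phi$ be continuous, piecewise $C^1$
and non-decreasing on $\R^+$, with $\Phi=0$ on $[0,2]$ and $\Phi(R)>0$. Then for
every probability density $h\in\D$,
\[
\int\big(\Phi(h)-\Phi(h\wedge R)\big)\,d\mu
\le\int\frac{\Phi'(h)^2}{\Phi(h\vee R)\,F(h\vee R)}\,\Gamma(h)\,d\mu .
\]
\end{lemma}

\begin{proof}
For $u>R$, the function $\Phi(h\wedge u)/\Phi(u)$ lies between the indicators of
$\{h>u\}$ and $\{h>2\}$. By Markov's inequality these sets have measure at most
$1/u$ and $1/2$. Hence \eqref{cap} gives
\[
\mu(h>u)\le\frac1{F(u)\,\Phi(u)^2}\int_{h<u}\Phi'(h)^2\,\Gamma(h)\,d\mu .
\]
Multiply by $\Phi'(u)$, integrate over $u>R$ and use Tonelli's theorem. On the
left we get $\int(\Phi(h)-\Phi(h\wedge R))\,d\mu$. On the right, with
$v=h\vee R$, the integrand $\Phi'(h)^2\Gamma(h)$ is multiplied by
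\[
\int_v^{+\infty}\frac{\Phi'(u)\,du}{F(u)\,\Phi(u)^2}
\le\frac1{F(v)\,\Phi(v)}.\qedhere
\]
\end{proof}

\subsection{\bf The main theorem.}

The following is Theorem 3.2 of \cite{CG}, with an explicit constant and with
$\rho=1$ allowed.

\begin{theorem}\label{thmmain}
Assume a Poincar\'e inequality with constant $C_P$, hypothesis $(H_\eta)$, and
\begin{itemize}
\item[$(H_F)$] there are a non-decreasing function $F$ and constants $\rho\ge1$,
$C_{cap}>0$ such that \eqref{cap} holds whenever $0<\mu(A)<1/2$, and
\[
\eta(\rho u)\le C_{cap}\,u^2\,\eta''(u)\,F(u)\qquad(u>a).
\]
\end{itemize}
Then the $\Ipsi$-inequality holds with
\[
C_\psi=\frac{C_P}2+K,\qquad
K=\sup_{u>a}\frac{\psi'(u)^2}{(\psi(u)-1)\,\psi''(u)\,F(u)}<+\infty .
\]
Consequently there is a constant $M_\eta$ such that every probability density
$h$ satisfies $I_\psi(P_t^*h)\le e^{-t/2C_\psi}I_\psi(h)$ and
\[
\|P_t^*h-1\|_{\LL^1(\mu)}\le
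M_\eta\,e^{-t/4C_\psi}\Big(1+\int\eta(h)\,d\mu\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
For $u>a$ we have $\psi(u)-1\ge(1-1/\psi(a))\,\psi(u)$. By \eqref{growth}, the
quotient defining $K$ is therefore at most a constant times
$\psi(u)/(u^2\psi''(u)F(u))$. This is bounded by \eqref{compare} and $(H_F)$,
since $\eta(u)\le\eta(\rho u)$. So $K$ is finite. As only sets with
$\mu(A)<1/a$ will be used, we may take $F(a)=F(a+)$, and the supremum then
covers $u=a$ too.

Let $h\in\D$ be a density and $k=h\wedge a$. Since $\int k\,d\mu\le1$ and
$\psi''=1$ on $[0,a]$,
\[
\int\psi(k)\,d\mu=\frac12\int(k^2-k)\,d\mu\le\frac12\Var(k)
\le\frac{C_P}2\int\psi''(h)\,\Gamma(h)\,d\mu .
\]
Next apply Lemma \ref{lemkey} with $R=a$ and $\Phi=(\psi-1)_+$. For $v=h\vee a$
we have $0\le\Phi'(h)\le\psi'(v)$ and $\psi''(v)=\psi''(h)$, so
\[
\int\big(\psi(h)-\psi(k)\big)\,d\mu
\le\int\frac{\psi'(v)^2}{(\psi(v)-1)F(v)}\,\Gamma(h)\,d\mu
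\le K\int\psi''(h)\,\Gamma(h)\,d\mu .
\]
The sum of the two displays is \eqref{Ipsi}. The decay estimates follow from
Lemma \ref{lemdecay} and $\psi\le\psi(a)+c\,\eta$.
\end{proof}

\begin{remark}\textbf{Comments and examples.}
\begin{enumerate}
\item The monotonicity of $\eta''$ served only to show that $K$ is finite. The
inequality \eqref{Ipsi} holds with constant $C_P/2+K$ for any $C^2$ function
$\psi$ with $\psi''>0$ that equals $\frac12(u^2-u)$ on $[0,a]$.

\item The function $F$ has to dominate $\psi'^2/(\psi\psi'')$ at infinity, up to
a constant. For $\eta(u)=u^p$ with $p>1$, this ratio tends to $p/(p-1)$. A
constant $F$ will then do, and the Poincar\'e inequality provides one by
\eqref{half} below (compare \cite{CGR}). If $\eta(u)=u\log^\beta u$ at infinity,
with $\beta>0$, the ratio is equivalent to $\beta^{-1}\log u$. This is the
capacity condition of the logarithmic Sobolev inequality, as found in \cite{CG}.

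\item Lemma \ref{lemkey} is a relative of Maz'ya's capacitary inequality
\cite{Maz}. Indeed, for $f\ge0$ in $\D$ with $\mu(f>0)\le1/2$, the same
computation with the test function $(f\wedge u)^2/u^2$ gives
$\int_0^\infty\Capa(\{f>u\})\,d(u^2)\le4\,\E(f)$, with Maz'ya's constant. We
have not found this choice of test function in the literature, but it is
elementary and may have been noticed in that context.\hfill$\diamondsuit$
\end{enumerate}
\end{remark}

\section{\bf The converse, and $F$-Sobolev inequalities.}\label{secconverse}

Following \cite{CG}, put
\[
H(u)=\int_0^u\sqrt{\psi''(s)}\,ds,\qquad\bar F=\psi/H^2 .
\]
The function $H$ is concave and increasing. We have $u\bar F(u)=\frac12(u-1)$ on
$(0,a]$, and we keep this formula at $u=0$. Given a function $G$, the
\emph{$G$-Sobolev inequality} asks for a constant $C$ such that
\[
\int f^2\,G\Big(\frac{f^2}{\int f^2d\mu}\Big)\,d\mu\le C\,\E(f)
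\]
for all bounded non-zero $f\in\D$.

If $\mu(f\ne0)\le1/2$, then $(\int f\,d\mu)^2\le\frac12\int f^2d\mu$ by the
Cauchy--Schwarz inequality. A Poincar\'e inequality thus yields
\begin{equation}\label{half}
\int f^2d\mu\le2C_P\,\E(f)\ \text{ for such }f,\qquad\text{hence}\qquad
\mu(A)\le2C_P\,\Capa(A).
\end{equation}

\begin{theorem}\label{thmconv}
Assume a Poincar\'e inequality and $(H_\eta)$. Assume also that, for large $u$,
$\bar F$ is non-decreasing and $\bar F(\lambda u)\le\lambda\bar F(u)/4$, for some
$\lambda>4$. The following are equivalent:
\begin{enumerate}
\item an $\Ipsi$-inequality holds;
\item for some $D$, $\mu(A)\bar F(1/\mu(A))\le D\,\Capa(A)$ whenever $\mu(A)>0$
is small enough;
\item a $G$-Sobolev inequality holds for some $G$ such that $G=\bar F$ near
infinity and $uG(u)$ is bounded below.
\end{enumerate}
In that case the $G$-Sobolev inequality holds for $G=\bar F$, and for
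$G=\bar F\,\one_{(r,+\infty)}$ with any $r>1$.
\end{theorem}

\begin{proof}
Fix $R\ge a$ so large that the assumptions on $\bar F$ hold on $[R,+\infty)$.
When (2) is assumed we also require it for all $0<\mu(A)<1/R$, and when (3) is
assumed we require $G=\bar F$ on $[R,+\infty)$. The function
$F(u)=\bar F(u\vee R)$ is positive and non-decreasing, and
$F(\lambda u)\le\lambda F(u)/4$ for all $u>0$.

\smallskip
\emph{Step 1. Each of (1) and (3) gives a constant $D$ such that}
\begin{equation}\label{twosets}
\mu(A)\,F(1/\mu(B))\le D\,\E(f)
\end{equation}
\emph{whenever $f\in\D$, $\one_A\le f\le\one_B$, $\mu(A)>0$ and
$\mu(B)\le1/2$.}

Let $u=1/\mu(B)$. If $u\le R$ this follows from \eqref{half}, so let $u>R$.

Assume (1). The function $g=H^{-1}(H(u)f)$ satisfies
$u\one_A\le g\le u\one_B$, so $h=g+1-\int g\,d\mu$ is a density with $h\ge g$.
As $\psi''$ is non-increasing,
\[
\psi''(h)\Gamma(h)\le\psi''(g)\Gamma(g)=H(u)^2\,\Gamma(f).
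\]
The function $\Psi$ from the proof of Lemma \ref{lemdecay} is non-negative and
increases on $[1,+\infty)$. Also $\psi(u)\ge u-1$, by convexity and $u\geq2$.
Hence
\[
\tfrac12\,\mu(A)\,\psi(u)\le\mu(A)\,\Psi(u)\le I_\psi(h)
\le C_\psi\,H(u)^2\,\E(f),
\]
which is \eqref{twosets}.

Assume (3), with $vG(v)\ge-M$ for all $v$ and $M\ge0$. Since
$s=\int f^2d\mu\le1/u$,
\[
C\,\E(f)\ge\mu(A)\,\bar F(1/s)-Ms\ge\mu(A)\,F(u)-2MC_P\,\E(f)
\]
by \eqref{half}. This is again \eqref{twosets}.

\smallskip
\emph{Step 2. \eqref{twosets} implies (2).}

Let $m=\mu(A)>0$, and let $f$ be admissible in the definition of $\Capa(A)$. Put
$A_k=\{f\ge2^{-k}\}$, and take the smallest $k\ge0$ with
$\mu(A_{k+1})\le\lambda^{k+1}m$. It exists because $\lambda>1$, and it satisfies
$\mu(A_k)\ge\lambda^km$. The function $(2^{k+1}f-1)_+\wedge1$ lies between
$\one_{A_k}$ and $\one_{A_{k+1}}$, and its energy is at most $4^{k+1}\E(f)$. By
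\eqref{twosets},
\[
4^{k+1}D\,\E(f)\ge\lambda^km\,F\Big(\frac1{\lambda^{k+1}m}\Big)
\ge\lambda^km\Big(\frac4\lambda\Big)^{k+1}F(1/m).
\]
Thus $mF(1/m)\le\lambda D\,\Capa(A)$.

\smallskip
\emph{Step 3. (2) implies (1).}

By \eqref{half} we may enlarge $D$ so that $F/D$ satisfies \eqref{cap} whenever
$0<\mu(A)<1/2$. Let $u\ge R$. Convexity and $\psi(0)=0$ give
$\psi(\lambda u)\ge\lambda\psi(u)$. Together with
$\bar F(\lambda u)\le\lambda\bar F(u)/4$, this yields $H(\lambda u)\ge2H(u)$. By
concavity,
\[
H(u)\le H(\lambda u)-H(u)\le(\lambda-1)\,u\sqrt{\psi''(u)},
\]
that is, $\psi(u)\le(\lambda-1)^2u^2\psi''(u)F(u)$. With a larger constant this
extends to $[a,R]$ by continuity. In view of \eqref{compare}, $F/D$ satisfies
$(H_F)$ with $\rho=1$, and Theorem \ref{thmmain} applies.

\smallskip
\emph{Step 4. (2) implies the last assertion, hence (3).}

Let $f\in\D$ be bounded with $\int f^2d\mu=1$, and put $h=f^2$ and
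$\theta(u)=u\bar F(u)$. On $[R,+\infty)$, \eqref{growth} gives
\[
0\le\theta'/\theta\le1/u+\psi'/\psi\le5/u .
\]
Take $\Phi(u)=\theta(u\vee R)-\theta(R)$. For $u>R$ and $v=u\vee2R$ we have
$\theta(v)\ge2\theta(R)$, so
$\Phi(v)F(v)\ge\frac12\theta(v)F(v)\ge\theta(u)^2/(2u)$. Lemma \ref{lemkey},
applied at the level $2R$ with $F/D$, gives
\[
\int_{h>2R}\big(\theta(h)-\theta(2R)\big)\,d\mu
\le50D\int_{h>R}\frac{\Gamma(h)}h\,d\mu\le200D\,\E(f).
\]
For $r>1$, since $\int|f|\,d\mu\le1$, the Chebyshev and Poincar\'e inequalities
give $\mu(h>r)\le C_P\,\E(f)/(\sqrt r-1)^2$. Therefore
\[
\int_{h>r}\theta(h)\,d\mu\le
\Big(200D+\frac{C_P\max_{[1,2R]}\theta}{(\sqrt r-1)^2}\Big)\,\E(f),
\]
which is the inequality for $G=\bar F\,\one_{(r,+\infty)}$. The case $G=\bar F$
follows from the case $r=a$, because
\[
\int\theta(h)\,d\mu=\int\Big(\theta(h)-\frac{h-1}2\Big)\,d\mu
\le\int_{h>a}\theta(h)\,d\mu .\qedhere
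\]
\end{proof}

\begin{remark}
Theorem 3.13 of \cite{CG} assumes in addition that $H(+\infty)=+\infty$, that
$\bar F(u)/u$ is eventually non-increasing and, for (3)$\Rightarrow$(1), that
$H(u)\ge\sqrt u$ for large $u$. None of these was needed.

The Sobolev inequality in its conclusion is written with $\bar F_+$, where
$\bar F$ is considered for large arguments. The function $\bar F_+$ has to be
understood as cut off on some interval $[0,r]$ with $r>1$, as above, because the
value $r=1$ is impossible. Indeed, take $f=1+\varepsilon g$ with $g\in\D$
bounded, centered and non-zero. For $r=1$ the left-hand side is
$\varepsilon\int g_+\,d\mu+O(\varepsilon^2)$ as $\varepsilon\downarrow0$, while
$\E(f)=\varepsilon^2\E(g)$.\hfill$\diamondsuit$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste. Sobolev
inequalities in disguise. \emph{Indiana Univ. Math. J.}, 44:1033--1074, 1995.

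\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014.

\bibitem{BCR1} F. Barthe, P. Cattiaux and C. Roberto. Interpolated inequalities
between exponential and Gaussian, Orlicz hypercontractivity and isoperimetry.
\emph{Rev. Mat. Iberoam.}, 22:993--1067, 2006.

\bibitem{BCR3} F. Barthe, P. Cattiaux and C. Roberto. Isoperimetry between
exponential and Gaussian. \emph{Electron. J. Probab.}, 12:1212--1237, 2007.

\bibitem{BR} F. Barthe and C. Roberto. Sobolev inequalities for probability
measures on the real line. \emph{Studia Math.}, 159:481--497, 2003.

\bibitem{BG} F. Bolley and I. Gentil. Phi-entropy inequalities for diffusion
semigroups. \emph{J. Math. Pures Appl.}, 93:449--473, 2010.

\bibitem{BH} N. Bouleau and F. Hirsch. \emph{Dirichlet Forms and Analysis on
Wiener Space}. de Gruyter, 1991.

\bibitem{CG} P. Cattiaux and A. Guillin. Trends to equilibrium in total
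variation distance. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.},
45:117--145, 2009. arXiv:math/0703451.

\bibitem{CGR} P. Cattiaux, A. Guillin and C. Roberto. Poincar\'e inequality and
the $\LL^p$ convergence of semi-groups. \emph{Electron. Commun. Probab.},
15:270--280, 2010.

\bibitem{Cha} D. Chafa\"i. Entropies, convexity, and functional inequalities.
\emph{J. Math. Kyoto Univ.}, 44:325--363, 2004.

\bibitem{Maz} V. G. Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

\bibitem{Mil} E. Milman. A converse to Maz'ya's inequality for capacities under
curvature lower bound. arXiv:0903.4822, 2009.

\bibitem{SS} A. Schlichting and M. Slowik. Poincar\'e and logarithmic Sobolev
constants for metastable Markov chains via capacitary inequalities.
arXiv:1705.05135, 2017.

\end{thebibliography}

\end{document}
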